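\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Uniquely Solvable Symmetric Word Equations]
{A Classification of Uniquely Solvable \\ Symmetric Word Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillar and Johnson proved that the equation $S(X,B)=P$ has a positive definite solution whenever $S$ is a symmetric word containing $X$ and the matrices $B$ and $P$ are positive definite. Armstrong and Hillar showed that, for generic real data, the number of real solutions is finite and odd. They also found words for which uniqueness fails, and left open which words have unique solutions. We settle this problem for any number of letters: uniqueness holds in all dimensions if and only if the symmetric prefixes of $S$ satisfy a simple combinatorial condition. When the condition holds, the word map is a diffeomorphism of the positive definite cone. When it fails, there are real data for which the equation has a continuum of solutions. In particular, the conjectured finiteness of the solution set is false, and it is false for almost all long words in two letters.
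\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A positive number has exactly one positive $s$th root, so for $b,p>0$ the equation
\[ bx^s=p \]
determines a single $x>0$. For positive definite matrices there is one such equation for each way of placing coefficients among the $s$ copies of the unknown. This paper determines the placements for which the solution remains unique.

We consider words in the letters $X,B_1,\ldots,B_k$. The length of a word $W$ is written $|W|$, its reversal is written $W^*$, and its \emph{degree} is the number of occurrences of $X$. A word is \emph{symmetric} if $W=W^*$, and \emph{constant} if it has degree zero; the empty word is constant. A word is \emph{interlaced} if no two different letters $B_i$ are adjacent in it, which is automatic when $k=1$. Throughout, $S=S(X,B_i)$ denotes a symmetric word of positive degree. Substituting positive definite matrices for its letters produces a positive definite matrix. Unless we say otherwise, the data $B_i,P$ and the solutions $X$ of the \emph{symmetric word equation}
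\begin{equation}\label{eq:main}
S(X,B_i)=P
\end{equation}
are positive definite.

Hillar and Johnson \cite{HJ} proved that (\ref{eq:main}) is solvable for interlaced $S$, and conjectured that the solutions are finite in number and indeed unique (we follow the formulation in \cite{AH}). Lawson and Lim \cite{LL} proved uniqueness for such words in degree at most five. Armstrong and Hillar then obtained the following result \cite[Theorems 1.4 and 1.5, Corollary 1.6]{AH}.

\begin{thm}[Armstrong and Hillar]\label{thm:AH}
For interlaced $S$ and real data, equation \textup{(\ref{eq:main})} has Brouwer degree $1$. Hence, for fixed real $B_i$ and almost every real $P$, the number of real solutions is finite and odd. There are words of degree $6$ for which some $3\times3$ real data give more than one solution.
\end{thm}

They also proved uniqueness for the \emph{totally symmetric} words, whose equations can be solved by extracting roots, and they disproved it for a finite list of words by machine computation of Jacobians. Two problems remained. One, raised in \cite[Section 11]{AH}, is to characterize the words with unique solutions. The other is to decide whether finiteness holds for every $P$ rather than for almost every $P$. We solve both by means of the following notion.

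The \emph{core} of a word is the factor running from its first $X$ to its last $X$. The core of a constant word is empty.

\begin{defn}\label{def:nested}
Let $U_0=X,U_1,\ldots,U_r$ be all the nonempty symmetric prefixes of the core of $S$, in order of increasing length, so that $U_r$ is the core itself. For $0\le i<r$, we call step $i$ \emph{admissible} if either
\begin{enumerate}
\item $|U_{i+1}|\le 2|U_i|$, or
\item $U_{i+1}=U_iVU_i$ for a word $V$ whose core is a (possibly empty) prefix of $U_i$.
\end{enumerate}
The word $S$ is \emph{nested} if every step is admissible.
\end{defn}

\begin{thm}\label{thm:main}
Let $S$ be a symmetric word of positive degree and length $N$, not necessarily interlaced. The following are equivalent.
\begin{enumerate}
\item $S$ is nested.
\item For complex data of every size, \textup{(\ref{eq:main})} has exactly one solution.
\item For all real $N\times N$ data, \textup{(\ref{eq:main})} has at most one real solution.
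\item For all real $(N+1)\times(N+1)$ data, \textup{(\ref{eq:main})} has finitely many real solutions.
\end{enumerate}
\end{thm}

Thus finiteness and uniqueness hold for the same words, and both can be read off from the spelling of $S$. Theorem \ref{thm:main} is an immediate consequence of two more precise statements. In the first, $\delta(A,C)=\|\log(A^{-1/2}CA^{-1/2})\|_F$ is the Riemannian distance between positive definite matrices, and $\|\cdot\|_F$ is the Frobenius norm.

\begin{thm}\label{thm:nested}
Let $S$ be nested, and fix real (respectively, complex) $n\times n$ positive definite $B_i$. Then $f(X)=S(X,B_i)$ is a real analytic diffeomorphism of the real (respectively, complex) positive definite cone onto itself. Its Jacobian is positive, and
\begin{equation}\label{eq:expand}
\delta(X,Y)\le\delta(f(X),f(Y))\quad\text{for all }X,Y.
\end{equation}
\end{thm}

\begin{thm}\label{thm:notnested}
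Suppose that $S$ has length $N$ and is not nested. Let $n=mN+d$ with $m\ge1$ and $d\ge0$. Then there are real $n\times n$ data for which the set of real solutions of \textup{(\ref{eq:main})} contains a copy of the Stiefel manifold $O(m+d)/O(d)$. In particular, for every $n\ge N$ it can contain a sphere of dimension $n-N$.
\end{thm}

For nested words, then, the signed count of solutions given by the degree in Theorem \ref{thm:AH} always has a single term. For every other word, the phrase ``almost every'' in that theorem cannot be removed, and the dimension of the solution set can grow quadratically in $n$. The second behavior is by far the more common.

\begin{cor}\label{cor:count}
Of the $2^{\lceil N/2\rceil}-1$ symmetric words of length $N$ and positive degree in two letters $X$ and $B$, all but $\exp(O(\log^2N))$ have infinitely many solutions for some real data.
\end{cor}

\begin{proof}
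By Theorem \ref{thm:main}, we must count nested words. There are at most $N$ choices for the length of the core. The lengths $|U_i|$ are then determined by the set of periods of the core (see Section \ref{sec:prefix}). Guibas and Odlyzko \cite{GO} proved that words of length $L$ have only $\exp(O(\log^2L))$ different sets of periods. Once the lengths are fixed, $U_i$ determines $U_{i+1}$ whenever $|U_{i+1}|\le2|U_i|$. There are at most $\log_2N$ other steps. In each of them the word $V$ of Definition \ref{def:nested} is determined by its number of leading $B$'s, for which there are at most $N$ choices.
\end{proof}

Two related problems about words have been studied since \cite{AH}. Garbe and Wei \cite{GW} recently classified the words with positive trace under all positive definite substitutions, using the theory of positive graphs. Hillar, Levine and Rhea \cite{HLR} conjectured a classification of the equations solvable by radicals in uniquely divisible groups. That class differs from ours: they show that it does not contain the nested word $XBX^3BX$.

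The proof of Theorem \ref{thm:nested} follows the idea of Lawson and Lim \cite{LL} of using the geometric mean and the nonpositive curvature of the cone. Most of the work lies in Theorem \ref{thm:notnested}. There we use the Stallings graph \cite{St} of the subgroup generated by $S$ and the $B_i$, and we pass from a Gram matrix to operators in the manner familiar from noncommutative sums of squares \cite{He,Mc}. No result from these last three papers is needed.

Section \ref{sec:ex} contains examples, and Section \ref{sec:prefix} collects facts about symmetric prefixes. Theorem \ref{thm:nested} is proved in Section \ref{sec:unique}. Section \ref{sec:red} reduces Theorem \ref{thm:notnested} to the construction of a common fixed vector. Section \ref{sec:gram} carries out this construction in the absence of a combinatorial obstruction, and Section \ref{sec:closed} analyzes the obstruction. The proof is completed in Section \ref{sec:final}.

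\section{Examples}\label{sec:ex}

We begin with low degrees.

\begin{ex}
Let $a,b,c$ be symmetric constant words, such as powers of the $B_i$. Inspection shows that $X$, $XaX$, $XaXaX$, $XaXbXaX$ and $XaXbXbXaX$ are nested. In the last word, for instance, if $a\ne b$ then $U_1=XaX$ and $U_2=U_1(bXb)U_1$. This accounts for the theorem of Lawson and Lim. In degree six, the word
\[ XaXbXcXbXaX \]
is nested if and only if $a=b$ or $a=c$. In all other cases $U_1=XaX$ and $U_2=U_1(bXcXb)U_1$, and $XcX$ is not a prefix of $U_1$. \qed
\end{ex}

\begin{ex}
The word $XBX^jBX$ is nested exactly when $j\le3$. Nonuniqueness was reported in \cite{AH} for $9\le j\le20$, and for finite ranges of $j$ in the families
\[ XBXB^2X^jB^2XBX,\qquad XBX^jB^3X^jBX,\qquad XB^2XBX^jBXB^2X. \]
For every $j\ge2$, each of these three words has $r=2$ and an inadmissible last step. \qed
\end{ex}

\begin{ex}
A step with $|U_{i+1}|\le2|U_i|+1$ is always admissible. This inequality defines Fischler's infinite words with \emph{abundant palindromic prefixes} \cite{Fi}, which include the characteristic Sturmian words. If such a word begins with $X$, then all of its nonempty symmetric prefixes are nested. An instance is the prefix $XBX^2BXBX^2BX$ of the Fibonacci word. \qed
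\end{ex}

Our last example exhibits two solutions of one equation explicitly, and it shows the mechanism behind Theorem \ref{thm:notnested}. It uses a standard interpolation fact, which will be needed again later.

\begin{lem}\label{lem:interp}
Let $u_1,\ldots,u_p,v_1,\ldots,v_p\in\R^n$, and suppose that the matrix $[\langle v_i,u_j\rangle]$ is symmetric and positive definite. Then some real positive definite matrix $A$ satisfies $Au_i=v_i$ for all $i$.
\end{lem}

\begin{proof}
Let $\mathbf U$ and $\mathbf V$ be the matrices with columns $u_i$ and $v_i$, and let $\Pi$ be the orthogonal projection onto the orthogonal complement of the $u_i$. Then
\[ A=\mathbf V(\mathbf V^T\mathbf U)^{-1}\mathbf V^T+\Pi \]
is a sum of two positive semidefinite matrices, and $A\mathbf U=\mathbf V$. If $x^TAx=0$, then $x=\mathbf U\xi$ for some $\xi$ and $\mathbf V^T\mathbf U\xi=0$. Hence $x=0$.
\end{proof}

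\begin{ex}\label{ex:explicit}
Let $S=XBX^4BX$. Put $\gamma=(x+x^{-1})/2$ for $x>0$, and let
\[ w=\frac{203810}{2\cdot10^{10}+10^5-1}. \]
Let $\mu$ be the measure with mass $99$ at $x=1$, mass $1/2$ at each of the two points where $\gamma=101$, and mass $w/2$ at each of the two points where $\gamma=10^5$. Let $u$ be the function equal to $0$, $10$ and $-1$ on these three sets, respectively. We identify $\R^5$ isometrically with the real space $L^2(\mu)$, and let $X$ be multiplication by $x$. Since $\mu$ and $u$ are invariant under $x\mapsto x^{-1}$, and $(x^2+x^{-2})/2=2\gamma^2-1$, we find
\begin{gather*}
a:=\int1\,d\mu=\int u^2\,d\mu=100+w,\qquad c:=\int x^{\pm1}u\,d\mu=1010-10^5w,\\
b:=\int x^{\pm1}\,d\mu=\int x^{\pm2}u\,d\mu=200+10^5w.
\end{gather*}
The matrix of inner products between $(1,x,x^2u)$ and $(1,x^{-2}u,x^{-1})$ is therefore
\[ \begin{bmatrix} a&b&b\\ b&c&a\\ b&a&c\end{bmatrix}. \]
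It is positive definite, because $c>a>0$ and $a(a+c)>100\cdot1108>2\cdot202^2>2b^2$. Lemma \ref{lem:interp} gives a positive definite $B$ with
\[ B(1)=1,\qquad B(x)=x^{-2}u,\qquad B(x^2u)=x^{-1}. \]
Both $B$ and $P=XBX^4BX$ fix the constant function $1$, so they commute with the reflection $Q$ in the hyperplane orthogonal to it. Hence $X$ and $QXQ$ solve the same equation. They are distinct, since $1$ is not an eigenvector of $X$. \qed
\end{ex}

\section{Relations Between Symmetric Prefixes}\label{sec:prefix}

A prefix of a symmetric word $W$ is symmetric if and only if it is also a suffix of $W$. For a proper prefix of length $q$, this says that $|W|-q$ is a \emph{period} of $W$; that is, letters of $W$ at distance $|W|-q$ agree. We use these facts without further comment. We also use the theorem of Fine and Wilf \cite{FW}: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

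Call a word \emph{trimmed} if it is symmetric and begins, and hence ends, with $X$. The next lemma is a variant of the classical fact that commuting words are powers of a common word \cite{LS}. We write $W^\infty$ for the infinite word $WWW\cdots$.

\begin{lem}\label{lem:commute}
Let $A$ and $C$ be trimmed, let $g$ be constant, and suppose that $AgC$ is symmetric. Then $g=g^*$, and there is a trimmed word $U$ such that
\begin{enumerate}
\item $Ag$ and $Cg$ are powers of $Ug$;
\item every symmetric prefix of $(Ug)^\infty$ of length at least $|U|$ has the form $(Ug)^jU$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove that $g=g^*$ and that (1) can be achieved, by induction on $|A|+|C|$. We have $AgC=Cg^*A$, so we may assume $|A|\ge|C|$. If $|A|=|C|$, then $A=C$ and $g=g^*$, and we take $U=A$. Suppose $|A|>|C|$. Since $A$ ends with $X$, we have $A=Cg^*A'$ with $A'$ nonempty, and cancellation gives $A'gC=A$. Thus $A'$ is a prefix and a suffix of $A$, so it is trimmed. By induction, $g=g^*$, and $A'g$ and $Cg$ are powers of some $Ug$. So is $Ag=(A'g)(Cg)$.

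Now choose a shortest trimmed $U$ satisfying (1). Let $E$ be a symmetric prefix of $(Ug)^\infty$ longer than $U$. Since $E$ ends with $X$, we have $E=UgE'$, where $E'$ is a nonempty prefix of $(Ug)^\infty$. Being a prefix and a suffix of $E$, the word $E'$ is trimmed. By the first paragraph, $Ug$ and $E'g$ are powers of $U'g$ for some trimmed $U'$. Minimality forces $U'=U$, which proves (2).
\end{proof}

A trimmed word of the form $AgC$, with $A,C$ trimmed and $g$ constant, will be called \emph{split}.

\section{Unique Solvability of Nested Equations}\label{sec:unique}

We recall some facts about the distance $\delta$ and the geometric mean
\[ A\#C=A^{1/2}(A^{-1/2}CA^{-1/2})^{1/2}A^{1/2}; \]
see \cite[Chapters 4 and 6]{Bh}. The positive definite cone is complete under $\delta$, and inversion and all congruences $A\mapsto GAG^*$ with $G$ invertible are isometries. The unique positive definite solution $U$ of $UVU=W$ is $V^{-1}\#W$. Finally,
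\begin{equation}\label{eq:convex}
2\,\delta(A\#C,A'\#C')\le\delta(A,A')+\delta(C,C').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nested}]
For each $i<r$ there is a matrix identity $U_{i+1}=U_iV_iU_i$, in which $V_i$ is one of
\[ U_l^{-1},\qquad gU_lg^*,\qquad\text{a symmetric constant word}, \]
with $l\le i$ and $g$ constant. Indeed, if $|U_{i+1}|<2|U_i|$, then the prefix $U_i$ and the suffix $U_i$ of $U_{i+1}$ overlap in a nonempty word that is both a prefix and a suffix of $U_i$. This word is some $U_l$, and $V_i=U_l^{-1}$. If $|U_{i+1}|=2|U_i|$, then $V_i$ is empty. Otherwise, Definition \ref{def:nested} gives the second or the third form.

Fix $X$ and $Y$, and put $d_i=\delta(U_i(X),U_i(Y))$. In all three cases $V_i$ is positive definite, and $\delta(V_i(X),V_i(Y))$ is one of $0,d_0,\ldots,d_i$. Since $U_i=V_i^{-1}\#U_{i+1}$, inequality (\ref{eq:convex}) gives
\[ 2d_i\le\max(d_0,\ldots,d_i)+d_{i+1}. \]
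By induction, $d_0\le d_1\le\cdots\le d_r$. As $S$ is obtained from $U_r$ by a congruence that does not involve $X$, this proves (\ref{eq:expand}).

By (\ref{eq:expand}), the map $f$ is injective. So is its derivative at each point, because
\[ \delta(X,X+H)=\|X^{-1/2}HX^{-1/2}\|_F+o(\|H\|_F). \]
Thus $f$ is a real analytic diffeomorphism onto an open subset of the cone. This subset is also closed in the cone, for if $f(X_j)$ converges, then $X_j$ is a Cauchy sequence by (\ref{eq:expand}). The cone is connected, so $f$ is onto. Lastly, the Jacobian is a nowhere vanishing continuous function of $(X,B_1,\ldots,B_k)$. It is positive at $(I,\ldots,I)$, where the derivative is multiplication by the degree of $S$, and hence it is positive everywhere.
\end{proof}

\begin{rem}
For interlaced words, \cite{AH} allows $P$ and $X$ to be semidefinite. By \cite[Theorem 6.3]{AH}, unique solvability for definite $P$ in all sizes implies unique solvability for semidefinite $P$. Theorem \ref{thm:main} therefore also classifies the interlaced words that are uniquely solvable in this sense in all sizes.
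\end{rem}

\section{Reductions}\label{sec:red}

We turn to Theorem \ref{thm:notnested}; all matrices are now real. The following definition isolates the useful feature of Example \ref{ex:explicit}.

\begin{defn}
A \emph{witness of size $n$} for $S$ consists of $n\times n$ positive definite matrices $X,B_1,\ldots,B_k$ and a vector $e$ such that
\[ B_1e=\cdots=B_ke=e,\qquad S(X,B_i)e=e,\qquad Xe\notin\R e. \]
\end{defn}

The size of a witness can be increased by taking direct sums with an identity matrix.

\begin{lem}\label{lem:orbit}
If $S$ has a witness of size $N$, then the conclusion of Theorem \ref{thm:notnested} holds.
\end{lem}

\begin{proof}
Put $\widehat X=X^{\oplus m}\oplus I_d$, $\widehat B_i=B_i^{\oplus m}\oplus I_d$ and $\widehat P=S(\widehat X,\widehat B_i)$. Let $E_0$ be the span of the $m$ copies of $e$, and let $E=E_0\oplus\R^d$. The symmetric matrices $\widehat B_i$ and $\widehat P$ act as the identity on $E$. They therefore commute with every orthogonal matrix $Q$ that acts as the identity on $E^\perp$. These $Q$ form a copy of $O(m+d)$, and each satisfies
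\[ S(Q\widehat XQ^T,\widehat B_i)=Q\widehat PQ^T=\widehat P. \]
Since $Xe\notin\R e$, the block of $\widehat X$ mapping $E^\perp$ to $E$ has range exactly $E_0$. Conjugation by $Q$ multiplies this block on the left by $Q|_E$. So if $Q\widehat XQ^T=\widehat X$, then $Q$ is the identity on $E_0$, and the converse is clear. The stabilizer of $\widehat X$ is thus $O(d)$, and its orbit is a copy of $O(m+d)/O(d)$.
\end{proof}

Next we describe when a witness can be inherited from a shorter word. Let $S=U_r$ be trimmed, and let $\nu<r$. We say that $S$ \emph{reduces to} $U_\nu$ if steps $\nu,\ldots,r-1$ are admissible and $S$ lies in the subgroup generated by $U_\nu,B_1,\ldots,B_k$ in the free group on the letters.

\begin{lem}\label{lem:reduce}
Suppose that $S$ reduces to $U_\nu$. Then every witness for $U_\nu$ is a witness for $S$. If $S$ is not nested, then neither is $U_\nu$.
\end{lem}

\begin{proof}
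The invertible matrices fixing $e$ form a group, which gives the first claim. The steps of $U_\nu$ are steps $0,\ldots,\nu-1$ of $S$, which gives the second.
\end{proof}

\begin{lem}\label{lem:split}
Every split word $S$ reduces to some $U_\nu$ with $\nu<r$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:commute}, we have $S=(Ug)^aU$ with $a\ge1$. Moreover $U=U_\nu$ for some $\nu<r$, and $U_{\nu+j}=(Ug)^jU$ for $0\le j\le a$. Step $\nu$ is admissible because $g$ is constant. For $\nu<i<r$ we have $|U_{i+1}|=|U_i|+|Ug|\le2|U_i|$.
\end{proof}

\section{Construction of Gram Matrices}\label{sec:gram}

In this section and the next, $S=c_1\cdots c_N$ is a trimmed word with $N\ge2$. To construct a witness, we shall prescribe the inner products of the vectors $c_j\cdots c_Ne$. The constraints on these inner products are recorded by a directed graph.

The vertices of the graph, called \emph{sites}, are the integers $0,1,\ldots,2N$, with $2N$ identified with $0$, together with $k$ further sites $\beta_1,\ldots,\beta_k$. The arrows are
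\[ x\to x+1\quad(0\le x<2N),\qquad 0\to\beta_i\to0\quad(1\le i\le k). \]
So the graph is a cycle with $k$ loops attached at $0$. We label the sites by
\[ \ell(2j-1)=c_j,\qquad\ell(\beta_i)=B_i,\qquad\ell(2j)=\circ, \]
where $\circ$ is a blank symbol. Every site $a\ne0$ has a unique predecessor $a^-$ and a unique successor $a^+$. Since $c_1=c_N=X$, the graph has the following property.
\begin{itemize}
\item[(F)] A site labelled by a letter is determined by its label and its predecessor, and also by its label and its successor.
\end{itemize}
Consequently, a directed walk is determined by its sequence of labels together with either one of its ends.

The \emph{mirror map}, given by $\bar x=2N-x$ and $\bar\beta_i=\beta_i$, preserves labels and reverses arrows. Its set of fixed sites is
\[ Z=\{0,N,\beta_1,\ldots,\beta_k\}. \]
A \emph{symmetric walk of radius $t\ge0$ about $z$} is a walk $z_{-t}\to\cdots\to z_t$ with $z_0=z$ and $\ell(z_{-j})=\ell(z_j)$ for all $j$.

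\begin{defn}
A set $D$ of sites, disjoint from $Z$, is \emph{closed} if about each $z\in D$ there is a symmetric walk of positive radius with both ends in $D\cup Z$.
\end{defn}

\begin{prop}\label{prop:gram}
If there is no nonempty closed set, then $S$ has a witness of size $N$.
\end{prop}

For the proof, call a real symmetric matrix $\Gamma$ indexed by the sites \emph{compatible} if
\begin{equation}\label{eq:compat}
\Gamma(a,b)=\Gamma(a^-,b^+)\quad\text{whenever }\ell(a)=\ell(b)\ne\circ.
\end{equation}
Compatible matrices form a vector space. We define some matrices with entries $0$ and $1$ as follows. Let $K(x,y)=1$ exactly when $y=\bar x$. For $z\notin Z$, let $K_z(x,y)=1$ exactly when some symmetric walk about $z$ runs from $x$ to $y$ or from $y$ to $x$.

\begin{lem}\label{lem:compat}
The matrices $K$ and $K_z$, for $z\notin Z$, are compatible.
\end{lem}

\begin{proof}
They are clearly symmetric. Let $\ell(a)=\ell(b)\ne\circ$. The successor of $\bar a$ is $\overline{a^-}$, so by (F) we have $b=\bar a$ if and only if $b^+=\overline{a^-}$. Thus $K$ is compatible.

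Let $z\notin Z$. We first observe that no symmetric walk about $z$ has both ends at $0$. The mirror image of such a walk would also start at $0$ and would have the same sequence of labels. It would then be the same walk, forcing $z=\bar z$.

Suppose that $K_z(a,b)=1$. A symmetric walk from $a$ to $b$ extends to one from $a^-$ to $b^+$. A symmetric walk of positive radius from $b$ to $a$ shortens to one from $b^+$ to $a^-$. In either case $K_z(a^-,b^+)=1$.

Conversely, suppose that $K_z(a^-,b^+)=1$. A symmetric walk from $b^+$ to $a^-$ extends to one from $b$ to $a$. It remains to consider a symmetric walk $z_{-t}\to\cdots\to z_t$ of positive radius from $a^-$ to $b^+$. One of its ends differs from $0$, so $z_{-t+1}=a$ or $z_{t-1}=b$. The four sites $a,b,z_{-t+1},z_{t-1}$ then have the same label, and by (F) both equalities hold. Deleting the ends of the walk shows that $K_z(a,b)=1$.
\end{proof}

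\begin{proof}[Proof of Proposition \ref{prop:gram}]
Let $D_M$ be the set of all $M$ sites outside $Z$. For $j=M,\ldots,1$ in turn, the nonempty set $D_j$ is not closed. We may therefore choose $x_j\in D_j$ about which no symmetric walk of positive radius has both ends in $D_j\cup Z$, and put $D_{j-1}=D_j\setminus\{x_j\}$. By this choice, the principal submatrix of $K_{x_j}$ on $D_j\cup Z$ has a $1$ in position $(x_j,x_j)$ and zeros elsewhere.

The matrix $\Gamma_0=K$ restricts to the identity on $Z=D_0\cup Z$. Suppose that $\Gamma_{j-1}$ is compatible and positive definite on $D_{j-1}\cup Z$, and put
\[ \Gamma_j=\Gamma_{j-1}+\lambda_jK_{x_j}. \]
On $D_j\cup Z$ this changes only the diagonal entry at $x_j$. Taking a Schur complement, we see that $\Gamma_j$ is positive definite on $D_j\cup Z$ when $\lambda_j$ is large. In the end we obtain a compatible positive definite matrix $\Gamma=\Gamma_M$.

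There are $N$ blank sites. Choose a basis $(y_v)$ of $\R^N$, indexed by them, with $\langle y_v,y_w\rangle=\Gamma(v,w)$. Fix a letter $c$. By (\ref{eq:compat}), the matrix
\[ \bigl[\langle y_{a^-},y_{b^+}\rangle\bigr]_{\ell(a)=\ell(b)=c} \]
is a principal submatrix of $\Gamma$. By Lemma \ref{lem:interp}, we may substitute for $c$ a positive definite matrix such that $c\,y_{a^+}=y_{a^-}$ whenever $\ell(a)=c$. Do this for every letter, and let $e=y_0=y_{2N}$. The loops give $B_ie=e$. The cycle gives $c_jy_{2j}=y_{2j-2}$ for all $j$, and so $Se=e$. Finally, $Xe=y_{2N-2}$ is not a multiple of $e$, since $N\ge2$.
\end{proof}

\section{The Structure of Closed Sets}\label{sec:closed}

The aim of this section is to show that a nonempty closed set allows us to pass to a shorter word.

\begin{prop}\label{prop:closed}
If $S$ is not split and there is a nonempty closed set, then $S$ reduces to some $U_\nu$ with $\nu<r$.
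\end{prop}

Unions and mirror images of closed sets are closed. Hence there is a largest closed set, which we denote by $D$, and it is invariant under the mirror map. Its elements are integers strictly between $0$ and $2N$.

Call an integer $x$ with $0<x<2N$ a \emph{center} if $\ell(x-j)=\ell(x+j)$ whenever both $x-j$ and $x+j$ lie in $[0,2N]$. An integer $0<x\le N$ is a center exactly when the prefix of $S$ of length $x$ is symmetric. The centers are therefore the numbers $|U_i|$ and their mirror images. In particular, $N$ is a center.

\begin{lem}\label{lem:center}
Every element of $D$ is a center.
\end{lem}

\begin{proof}
If $x$ is not a center, let $\rho(x)$ be the least $j\ge1$ such that $x\pm j\in[0,2N]$ and $\ell(x-j)\ne\ell(x+j)$. Both sites $x\pm\rho(x)$ are odd, so they lie strictly between $0$ and $2N$. If $x$ is a center, put $\rho(x)=\infty$.

Suppose that the lemma is false, and choose $z\in D$ for which $\rho=\rho(z)$ is least. Take a symmetric walk about $z$ of radius $t\ge1$ with ends in $D\cup Z$. Up to radius $\rho$ this walk must follow the cycle. So $t<\rho$, and its ends $z\pm t$ lie in $D\cup\{N\}$. Hence $\rho(z\pm t)\ge\rho>\rho-t$. Also $|2t-\rho|<\rho$. Reflecting in $z+t$, then in $z$, and then in $z-t$, we obtain
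\[ \ell(z+\rho)=\ell(z+2t-\rho)=\ell(z-2t+\rho)=\ell(z-\rho). \]
This contradicts the definition of $\rho$.
\end{proof}

\begin{lem}\label{lem:step}
Suppose that $S$ is not split, that $i<r$, and that $|U_i|\in D$. Then step $i$ is admissible and $|U_{i+1}|\in D\cup\{N\}$. Moreover, in the free group $U_{i+1}=U_iVU_i$, where either $V$ is constant, or $V$ is $U_l^{-1}$ or $gU_lg^*$ with $g$ constant, $l\le i$ and $|U_l|\in D$.
\end{lem}

\begin{proof}
Put $q=|U_i|$ and $q'=|U_{i+1}|$. Write $S=U_igR$, where $g$ is constant and $R$ begins with $X$. If $R$ were a prefix of $S$, it would be trimmed and $S$ would be split. So $R$ is not a prefix of $S$. Let $h=2q+2|g|$ be the site at which $R$ begins; then $2N=h+2|R|$.

Among the symmetric walks about $q$ of positive radius with both ends in $D\cup Z$, choose one, $z_{-t}\to\cdots\to z_t$, of least radius. Put $y=q+t$. The argument has three parts.

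\smallskip
\emph{The shape of the walk.}
The forward half satisfies $z_j=q+j$ as long as $q+j\le2N$, and by (F) its labels determine the backward half. As far as the radius allows, the backward half descends from $q$ to $0$, then runs through loops spelling $g$, and then descends along the cycle from $2N$. Matching labels on this last stretch gives
\begin{equation}\label{eq:match}
\ell(h+j)=\ell(2N-j)=\ell(j)\qquad\text{for }0\le j\le\min(y-h,\,2|R|).
\end{equation}
Since $R$ is not a prefix of $S$, it follows that $y<2N$. Thus $y=z_t$ lies in $D\cup\{N\}$, and it is a center by Lemma \ref{lem:center}.

Extend the labels $\ell(0),\ldots,\ell(y)$ to $[0,2y]$ by reflection in $y$, and let $W$ be the symmetric word of length $y$ that they spell. Because $y$ is a center, one of $W$ and $S$ is a prefix of the other. No center lies strictly between $q$ and $q'$, so $q'\le y$. Hence $U_i$ and $U_{i+1}$ are prefixes, and also suffixes, of $W$. There are three cases.

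(a) $y\le2q$. The prefix $U_i$ and the suffix $U_i$ of $W$ overlap in a symmetric prefix of $S$ of length $q-t=z_{-t}\in D\cup\{0\}$. So either $W=U_i^2$, or $W=U_iU_l^{-1}U_i$ with $|U_l|\in D$.

(b) $2q<y\le h$. Then $W=U_iVU_i$ with $V$ constant.

(c) $y=h+b$ with $0<b<2|R|$. Here $z_{-t}=2N-b$, so $b$ lies in $D\cup\{N\}$ and is a center. By (\ref{eq:match}), we have $\ell(h+j)=\ell(j)$ for $0\le j\le b$. Reflecting in the centers $y$ and $b$ extends this equality to $0\le j\le\min(2b,2|R|)$. As $R$ is not a prefix of $S$, we conclude that $b<|R|<N$. Thus $b=|U_l|\in D$ for some $l$, the word $U_igU_l$ is a prefix of $S$, and
\[ W=U_igU_lg^*U_i. \]

If $y=q'$, then $W=U_{i+1}$, and any $U_l$ appearing above is shorter than $U_{i+1}$, so that $l\le i$. All assertions of the lemma then follow. We therefore assume $q'<y$ and seek a contradiction.

\smallskip
\emph{A shorter period.}
We claim that $W$ has a period $p<t$ that divides $t$. We know that $W$ has the periods $t=y-q$ and $p'=y-q'$, with $0<p'<t$. If $q'\ge t$, then $|W|\ge t+p'$, and the theorem of Fine and Wilf gives the period $p=\gcd(t,p')$.

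Suppose instead that $q'<t$. Then $q<q'<y-q$, so the $q'$th letter of $W$ lies between the prefix $U_i$ and the suffix $U_i$. This letter is $X$. We are therefore in case (c), and $U_{i+1}=U_igC$ for a nonempty prefix $C$ of $U_l$. The word $C$ is a prefix and a suffix of $U_{i+1}$, so it is trimmed. Apply Lemma \ref{lem:commute} to $U_igC$. It shows that $g=g^*$, and it provides a word $U$ such that $U_ig$ and $Cg$ are powers of $Ug$.

Both $U_l$ and $U_igU_l$ are prefixes of $S$. Hence $U_l$ is a prefix of $U_igU_l$, and therefore of $(U_ig)^\infty=(Ug)^\infty$. Since $|U_l|\ge|C|\ge|U|$, part (2) of Lemma \ref{lem:commute} shows that $U_lg$ is a power of $Ug$. So $Wg$ is a power of $Ug$ as well. Thus $p=|Ug|$ is a period of $W$, and it is a proper divisor of $t=|U_igU_lg|$. This proves the claim.

\smallskip
\emph{A shorter walk.}
Let $0<j<t/p$. Since $t-jp$ is a period of $W$, the prefix of $W$ of length $q+jp$ is symmetric. The labels of $W$ and $S$ agree on $[0,y]$, so the part of our walk from $z_{(j-1)p}$ to $z_{(j+1)p}$ is a symmetric walk about $z_{jp}$. Because the whole walk is symmetric, the same is true for $-t/p<j\le0$. Therefore, adjoining to $D$ those sites $z_{jp}$ with $|j|<t/p$ that lie outside $Z$ produces a closed set. By the maximality of $D$, both $z_{-p}$ and $z_p$ lie in $D\cup Z$. This contradicts the minimality of $t$.
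\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
The set $D$ is nonempty and mirror invariant, and it consists of centers other than $N$. So there is a least $\nu<r$ with $|U_\nu|\in D$. Apply Lemma \ref{lem:step} for $i=\nu,\ldots,r-1$ in succession. Each of these steps is admissible, and each $U_l$ that occurs has $\nu\le l\le i$. By induction, all of $U_\nu,\ldots,U_r=S$ lie in the subgroup generated by $U_\nu,B_1,\ldots,B_k$.
\end{proof}

\section{Equations with Infinitely Many Solutions}\label{sec:final}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:notnested}]
By Lemma \ref{lem:orbit}, it suffices to show that every word $S$ that is not nested has a witness of size at most $|S|$. We argue by induction on $|S|$. A witness for the core of $S$ is a witness for $S$, so we may assume that $S$ is trimmed. Since the word $X$ is nested, $|S|\ge2$.

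If there is no nonempty closed set, Proposition \ref{prop:gram} supplies a witness. Otherwise $S$ reduces to a shorter word $U_\nu$: by Lemma \ref{lem:split} if $S$ is split, and by Proposition \ref{prop:closed} if it is not. By Lemma \ref{lem:reduce}, the word $U_\nu$ is not nested, and the witness for it given by the inductive hypothesis is also a witness for $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) holds, then (2), (3) and (4) follow from Theorem \ref{thm:nested}. If (1) fails, apply Theorem \ref{thm:notnested} with $m=1$. Taking $d=0$ gives two real solutions of size $N$, so (2) and (3) fail. Taking $d=1$ gives a circle of real solutions of size $N+1$, so (4) fails.
\end{proof}

\begin{rem}
The size of our witnesses grows with the word, and it is not always the least size at which uniqueness fails, as the $3\times3$ example in Theorem \ref{thm:AH} shows. We make no claim about a fixed small size, and in particular none about the conjecture on $2\times2$ matrices stated in \cite{AH}.
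\end{rem}

The data in Theorem \ref{thm:notnested} are special, since they have a common eigenvector. For interlaced words, Theorem \ref{thm:AH} shows that data with infinitely many solutions must be exceptional. We expect, but have not proved, that nonuniqueness itself can always be made stable under perturbation.

\begin{conj}
If $S$ is not nested, then for some $n$ there is a nonempty open set of real $n\times n$ data for which \textup{(\ref{eq:main})} has more than one real solution.
\end{conj}

\end{document}
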